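\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{introthm}[intro]{Theorem}
\newtheorem{introcor}[intro]{Corollary}
\newtheorem{introprop}[intro]{Proposition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
\newcommand{\V}{\mathrm{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\title{Betti tables of tangent cones are constructible: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
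\keywords{Betti numbers, tangent cone, Rees module, normal flatness}

\begin{document}

\begin{abstract}
The associated graded module of a coherent sheaf at a point has a minimal
free resolution over a polynomial ring, and hence a graded Betti table.
De~Stefani, Jeffries, KC, and N\'u\~nez-Betancourt proved that on a
quasi-excellent Noetherian scheme this table takes finitely many values, each
on a constructible set. We give a short proof of their theorem. A
presentation of an extended Rees module shows that the minimal resolution at
a point specializes to the minimal resolution at every point in a dense open
subset of its closure. We also determine exactly which Noetherian schemes
satisfy the conclusion.
\end{abstract}

\maketitle

Let $\cF$ be a coherent sheaf on a Noetherian scheme $X$. For $x\in X$, write
$\m_x$ for the maximal ideal of $\cO_{X,x}$ and $k(x)$ for its residue field.
The polynomial ring $S_x=\Sym_{k(x)}(\m_x/\m_x^2)$ acts on the associated
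graded module $\gr_{\m_x}(\cF_x)$, and the numbers
\[
  \beta(\cF_x)_{i,j}
  =\dim_{k(x)}\big[\Tor_i^{S_x}(k(x),\gr_{\m_x}(\cF_x))\big]_j
\]
form the \emph{graded Betti table} of $\cF$ at $x$. This note gives a short
proof of the following theorem of De~Stefani, Jeffries, KC, and
N\'u\~nez-Betancourt.

\begin{introthm}[{\cite[Theorem A]{DJKN}}]\label{thmA}
If $X$ is a quasi-excellent Noetherian scheme and $\cF$ is a coherent sheaf
on $X$, then the function $x\mapsto\beta(\cF_x)$ takes finitely many values,
and each of its level sets is constructible.
\end{introthm}

The dimension of $X$ may be infinite. As in \cite{DJKN}, quasi-excellence
enters only through the following condition:
\begin{equation}\tag{$*$}\label{star}
  \text{every integral closed subscheme of $X$ has a nonempty regular open
  subscheme.}
\end{equation}
We prove Theorem~\ref{thmA} for all Noetherian schemes satisfying
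\eqref{star}. These include the Noetherian J$_2$ schemes, and in particular
the quasi-excellent ones: there the regular locus of an integral closed
subscheme is open, and it contains the generic point.

For $\cF=\cO_X$, the theorem bounds the Castelnuovo--Mumford regularity of
the tangent cones.

\begin{introcor}[{\cite{DJKN}}]\label{corB}
On a quasi-excellent Noetherian scheme $X$, the function
$x\mapsto\reg(\cO_{X,x})$ is bounded and has constructible level sets.
\end{introcor}

Bounds on spread and codepth, and a new proof that a high Frobenius
pushforward generates the bounded derived category of an F-finite ring, are
also deduced from Theorem~\ref{thmA} in \cite{DJKN}. We do not repeat those
deductions. We add the observation that \eqref{star} cannot be weakened; see
\S\ref{converse}.

\begin{introprop}\label{propC}
The conclusion of Theorem~\ref{thmA} holds for every coherent sheaf on a
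Noetherian scheme $X$ if and only if $X$ satisfies \eqref{star}.
\end{introprop}

We keep the outline of \cite{DJKN}, namely generic freeness, Hironaka's
normal flatness isomorphism \cite[Chapter~II]{Hironaka}, and Noetherian
induction. This outline goes back to Bennett's work on Hilbert functions
\cite{Bennett}, and Planas-Vilanova used it to bound the relation type of
maximal ideals \cite[Theorem~3]{Planas}. The simplification lies in the two
steps that carry the work in \cite{DJKN}. There, Hironaka's isomorphism is
proved by choosing bases of the graded pieces and rewriting sums through
nested inductions \cite[Proposition~2.5]{DJKN}. Here it is read off from a
presentation of an extended Rees module, and the only computation is the
cancellation of one nonzerodivisor. Next, the Betti tables of the fibers are
compared there by making the boundaries and homology of a Koszul complex
generically free \cite[Lemma~2.8]{DJKN}. Here we clear denominators in one
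resolution, whose matrices then serve at every point of the stratum. We use
no result of \cite{DJKN} and no result on normal flatness. The only theorems
quoted are generic freeness, Hilbert's syzygy theorem, and the basic
properties of regular local rings.

\section{Preliminaries.}

Rings are commutative. We call $y=y_1,\dots,y_s$ a \emph{regular sequence} on
a module $N$ if each $y_i$ is a nonzerodivisor on
$N/(y_1,\dots,y_{i-1})N$; the quotients are allowed to be zero. We write
$N[Y]$ for the module of polynomials in $Y=Y_1,\dots,Y_s$ with coefficients
in $N$. All polynomial variables have degree one.

\subsection{Betti tables.}\label{betti}
A complex of graded free modules over a polynomial ring $A[T_1,\dots,T_n]$ is
\emph{minimal} if the entries of its matrices lie in $(T_1,\dots,T_n)$.

Let $M$ be a finitely generated module over a Noetherian local ring
$(R,\m,k)$. A choice of elements of $\m$ whose classes form a basis of
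$\m/\m^2$ identifies $S=\Sym_k(\m/\m^2)$ with a polynomial ring. By Hilbert's
syzygy theorem, $\gr_\m(M)$ has a finite minimal graded free resolution $F$
over $S$. Any minimal resolution displays the graded Betti table $\beta(M)$:
\[
  F_i\cong\bigoplus_j S(-j)^{\beta(M)_{i,j}}.
\]
The \emph{regularity} of $R$ is
$\reg(R)=\max\{j-i\mid\beta(R)_{i,j}\neq0\}$.

\subsection{Rees modules.}\label{rees}
For an ideal $I$ of a ring $R$ and an $R$-module $M$, set
\[
  \gr_I(M)=\bigoplus_{d\geq0}I^dM/I^{d+1}M
  \qquad\text{and}\qquad
  \cR_I(M)=\bigoplus_{d\in\mathbb Z}I^dM\,t^d\subseteq M[t,t^{-1}],
\]
where $I^d=R$ for $d\leq0$. The \emph{extended Rees module} $\cR_I(M)$ is a
graded module over $R[u]$, where $u=t^{-1}$ has degree $-1$. Directly from
the definition, $u$ is a nonzerodivisor on it, and
\[
  \cR_I(M)[u^{-1}]=M[t,t^{-1}],
  \qquad
  \cR_I(M)/u\,\cR_I(M)=\gr_I(M).
\]

\subsection{Generic freeness.}\label{generic}
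If $A$ is a Noetherian domain and $N$ is a finitely generated module over a
finitely generated $A$-algebra, then $N_f$ is free over $A_f$ for some
nonzero $f\in A$; see \cite[(22.A)~Lemma~1]{Matsumura}.

\section{Main results}

Theorem~\ref{thmA} will follow by Noetherian induction from a statement about
one prime; compare \cite[Theorem~2.1]{DJKN}.

\begin{theorem}\label{local}
Let $M$ be a finitely generated module over a Noetherian ring $R$, and let
$\p$ be a prime such that $\Spec(R/\p)$ has a nonempty regular open
subscheme. Then there is an $f\in R\smallsetminus\p$ such that
$\beta(M_\q)=\beta(M_\p)$ for all $\q\in\V(\p)\smallsetminus\V(f)$.
\end{theorem}

The proof needs one lemma, whose statement is not new. It is a form of
Hironaka's isomorphism \cite[Proposition~II.1]{Hironaka}; for other versions,
see \cite[\S\S19.5, 19.7]{EGA}, \cite[21.11]{HIO}, \cite[Theorem~1]{Planas},
and \cite[Proposition~2.5]{DJKN}. To prove it, we note that enlarging $I$ to
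$I+(y)$ adjoins the fractions $y_i/u$ to the extended Rees module. When $u,y$
is a regular sequence, such fractions satisfy only the obvious relations.
For rings this last fact is classical, see Davis \cite{Davis}; the proof
below includes it.

\begin{lemma}\label{key}
Let $I$ be an ideal of a ring $R$ and $M$ an $R$-module. Suppose that
$y=y_1,\dots,y_s\in R$ is a regular sequence on $G=\gr_I(M)$, and set
$J=I+(y)$. Then there is a graded isomorphism
\[
  (G/(y)G)[Y]\xrightarrow{\ \cong\ }\gr_J(M)
\]
which, for $m\in I^dM$, sends $\overline m\,Y^\alpha$ to the class of
$y^\alpha m$ in degree $d+|\alpha|$.
\end{lemma}

\begin{proof}
For $0\leq i\leq s$, let $C_i$ be the quotient of $\cR_I(M)[Y]$ by the
multiples of $y_1-uY_1,\dots,y_i-uY_i$. By \S\ref{rees},
\begin{equation}\label{modu}
  C_i/uC_i=\big(G/(y_1,\dots,y_i)G\big)[Y].
\end{equation}

We claim that $u$ is a nonzerodivisor on each $C_i$. This is clear for $C_0$.
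Assume it for $C_{i-1}$, and suppose that $uv=(y_i-uY_i)w$ with
$v,w\in C_{i-1}$. Then $y_iw\in uC_{i-1}$. By \eqref{modu} and the
hypothesis, $y_i$ is a nonzerodivisor on $C_{i-1}/uC_{i-1}$, so $w=uw'$ for
some $w'\in C_{i-1}$. Cancelling $u$ gives $v=(y_i-uY_i)w'$. Thus $v$ is zero
in $C_i$, which proves the claim.

Therefore $C_s$ embeds in
\[
  C_s[u^{-1}]=M[t,t^{-1}][Y]/(Y_1-y_1t,\dots,Y_s-y_st)\cong M[t,t^{-1}],
\]
by $mt^dY^\alpha\mapsto y^\alpha m\,t^{d+|\alpha|}$. In degree $d$, the image
is $\sum_{j\geq0}(y)^jI^{d-j}M\,t^d=J^dM\,t^d$. Hence $C_s\cong\cR_J(M)$ as
graded $R[u]$-modules. Now reduce modulo $u$ and apply \eqref{modu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Set $A=R/\p$ and $G=\gr_\p(M)$. We are free to invert finitely many elements
of $R\smallsetminus\p$; their product will be $f$. By the hypothesis and
\S\ref{generic}, we may thus assume:
\begin{enumerate}
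\item[(a)] $A$ is regular, and $\p/\p^2$, $\gr_\p(R)$, and $G$ are free
$A$-modules.
\end{enumerate}
Choose $a_1,\dots,a_n\in\p$ lifting a basis of $\p/\p^2$. Then $G$ is a
finitely generated graded module over $S=A[T_1,\dots,T_n]$, with $T_i$ acting
as the class of $a_i$.

Localizing at $\p$ gives $S_\p=\Sym(\p R_\p/\p^2R_\p)$ and
$G_\p=\gr_{\p R_\p}(M_\p)$, so the minimal resolution of $G_\p$ over $S_\p$
displays $\beta(M_\p)$. Invert a common denominator of its finitely many
matrix entries and of the chosen generators of $G_\p$. The resolution is then
the localization of a sequence $F\to G\to0$ defined over $S$, which is a
complex because $S$ and $G$ are torsion-free over $A$. Its total homology is
finitely generated over $S$ and vanishes at $\p$, so inverting one more
element makes it exact. We have arranged:
\begin{enumerate}
\item[(b)] $G$ has a minimal graded $S$-free resolution $F$ with
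$F_i=\bigoplus_jS(-j)^{\beta(M_\p)_{i,j}}$.
\end{enumerate}

Let $\q\supseteq\p$ be any remaining prime. Both (a) and (b) survive
localization at $\q$, so we may assume that $(R,\q,k)$ is local. Lift a
regular system of parameters of $A$ to $y=y_1,\dots,y_s\in\q$. Then
$\q=\p+(y)$, and $y$ is a regular sequence on every free $A$-module. By (a),
Lemma~\ref{key} applies to both $R$ and $M$. For $R$, it says in degree one
that $a_1,\dots,a_n,y_1,\dots,y_s$ give a basis of $\q/\q^2$. Thus $\beta(M)$
is computed over $k[T,Y]$, with $T_i$ and $Y_j$ acting as the classes of
$a_i$ and $y_j$. For $M$, the formula in the lemma gives a graded
$k[T,Y]$-linear isomorphism
\[
  (k\otimes_AG)[Y]\cong\gr_\q(M).
\]
The exact complex $F\to G\to0$ consists of free $A$-modules, so it splits
over $A$ and stays exact after tensoring with $k$. Hence $(k\otimes_AF)[Y]$
is a graded free resolution of $\gr_\q(M)$ over $k[T,Y]$. Its matrices are
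those of $F$ reduced modulo $\q$, so it is minimal and has the same shifts as
$F$. By \S\ref{betti} and (b), $\beta(M)=\beta(M_\p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Assume only that $X$ is Noetherian and satisfies \eqref{star}. Call a closed
subset \emph{good} if it is a finite union of locally closed sets on each of
which $\beta(\cF_x)$ is constant. It suffices to show that $X$ is good, since
every level set is then a union of some of these finitely many pieces.

If $X$ is not good, let $Z$ be minimal among the closed subsets that are not
good. Finite unions of good sets are good, so $Z$ is nonempty and
irreducible. Choose an affine open $\Spec R\subseteq X$ meeting $Z$, and
write $Z\cap\Spec R=\V(\p)$ with $\p$ prime. By \eqref{star},
Theorem~\ref{local} applies to $\p$ and $M=\Gamma(\Spec R,\cF)$. It yields a
nonempty open subset $U$ of $Z$ on which $\beta(\cF_x)$ is constant. By
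minimality $Z\smallsetminus U$ is good, and hence so is $Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
By \S\ref{betti}, $\reg(\cO_{X,x})$ is a function of $\beta(\cO_{X,x})$.
Apply Theorem~\ref{thmA} to $\cF=\cO_X$.
\end{proof}

\subsection{A converse.}\label{converse}
The Betti table of the structure sheaf of a closed subscheme detects the
regular points of that subscheme. This is why \eqref{star} is necessary.

\begin{proof}[Proof of Proposition~\ref{propC}]
Sufficiency was just proved. For necessity, let $Z\subseteq X$ be an integral
closed subscheme with generic point $\eta$, and take $\cF=\cO_Z$. For
$x\in Z$, the associated graded ring of $\cO_{Z,x}$ is
$\gr_{\m_x}(\cF_x)=S_x/\mathfrak b_x$ for a homogeneous ideal
$\mathfrak b_x$. The ring $\cO_{Z,x}$ is regular if and only if this quotient
is a polynomial ring on linear forms, that is, if and only if $\mathfrak b_x$
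is generated in degree one. This means that $\beta(\cF_x)_{1,j}=0$ for all
$j\geq2$.

Since $\cO_{Z,\eta}$ is a field, $Z$ is therefore regular at every point of
\[
  W=\{x\in Z\mid\beta(\cF_x)=\beta(\cF_\eta)\}.
\]
By assumption $W$ is constructible. As it contains $\eta$, it contains a
nonempty open subset of $Z$.
\end{proof}

\end{document}
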